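# The isomorphism theorem for noncommutative interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An interaction in the sense of Arveson determines a $C^*$-dynamical system of local observables with two invariant states, one for the past and one for the future. We classify these objects when the associated $E_0$-semigroups are spatial. Up to isomorphism there is exactly one nontrivial interaction, the free Bose field driven by a constant source. The same holds for arbitrary interactions after tensoring with a free field. The proof shows that the automorphisms commuting with the flow are $n$-transitive, for every $n$, on the stationary pure states with the split property. It rests on a new estimate for vectors in tensor products, uniform in the number of factors.

## Introduction, summary of results

This paper concerns the asymptotic structure of the flows on $\mathcal B(H)$ introduced by Arveson in [2]. A **history** $(U,M)$ consists of a strongly continuous unitary group $U$ on a separable infinite-dimensional Hilbert space $H$, and a type I subfactor $M$. Writing $\gamma_t=\operatorname{Ad}U_t$, one requires that the factors $M_t=\gamma_t(M)$ increase with $t$, generate $\mathcal B(H)$, and have trivial intersection. The **local algebras** are
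$$\mathcal A_{[s,t]}=M_t\cap M_s',$$
and $\mathcal A$ is the norm closure of their union.

A history is an **interaction** if the $E_0$-semigroups $\alpha^-_t=\gamma_{-t}|_M$ and $\alpha_t^+=\gamma_t|_{M'}$ have normal invariant states $\omega_-$ and $\omega_+$. These determine $\gamma$-invariant states $\bar\omega_\pm$ of $\mathcal A$, and for every normal state $\rho$ of $\mathcal B(H)$,
$$\lim_{t\to\pm\infty}\rho(\gamma_t(X))=\bar\omega_\pm(X),\qquad X\in\mathcal A. \tag{0.1}$$
The interaction is **trivial** if $\bar\omega_-=\bar\omega_+$.

Arveson posed three problems: to construct interactions, to decide when they are nontrivial, and to determine which $C^*$-dynamical systems $(\mathcal A,\gamma)$ occur. His paper treats the first two. It produces interactions of every positive index for which $\omega_\pm$ have arbitrary finite eigenvalue lists, and shows that they are nontrivial when the lists differ. We take up the third problem, in the stronger form that keeps track of both states.

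**Definition 0.2.** Two interactions are *isomorphic* if there is a $*$-isomorphism between their algebras $\mathcal A$ which intertwines the flows, and matches past state with past state and future state with future state.

A history is called **spatial** if $\alpha^-$ has an intertwining semigroup of isometries, that is, if its product system is of type I or II. All the examples of [2] are spatial. Here are the two simplest spatial interactions.

Let $\Gamma$ be the symmetric Fock space over $L^2(\mathbb R)$, let $U^0$ be the second quantized translation group, and let $M$ be the factor of the negative half-line. This is the **free** interaction. We write $\mathcal F$ for its local $C^*$-algebra. Both of its states are the vacuum $\omega_0$.

The **driven** interaction has the same $M$, with $U_t=W(1_{[0,t]})U_t^0$ for $t\ge0$, where $W$ denotes the Weyl operators. Its local algebras are again the $\mathcal F_I$. The automorphism given on $\mathcal F_I$ by $\operatorname{Ad}W(1_{I\cap[0,\infty)})$ conjugates its flow to the free flow. After this conjugation the past state is $\omega_0$, and the future state is the coherent state given on $\mathcal F_I$ by $\omega_0\circ\operatorname{Ad}W(1_I)$. So this interaction is nontrivial.

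**Theorem A.** *Every nontrivial spatial interaction is isomorphic to the driven interaction. Every trivial spatial interaction is isomorphic to the free one.*

Thus the index, the product system and the two eigenvalue lists leave no trace on the isomorphism class of a nontrivial spatial interaction. One obtains a complete scattering theory.

**Corollary 1.** *For every spatial interaction there are isomorphisms $\theta_\pm:\mathcal F\to\mathcal A$ which intertwine the free flow with $\gamma$ and satisfy $\bar\omega_\pm\circ\theta_\pm=\omega_0$. There is also an automorphism $S$ of $\mathcal A$, commuting with $\gamma$, such that for all $X\in\mathcal A$ and all normal states $\rho$,*
$$\lim_{t\to\pm\infty}\rho(\gamma_t(X))=\lim_{t\to\mp\infty}\rho(\gamma_t(S(X))).$$

For product systems of type III we obtain the classification only in stable form.

**Corollary 2.** *The tensor product of any nontrivial interaction with the free interaction is isomorphic to the driven interaction.*

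These results come from a homogeneity theorem. Call a state of $\mathcal A$ **split** if it is pure, $\gamma$-invariant and normal on each $\mathcal A_I$, and if in its GNS representation the algebras $\mathcal A_I$, $I\subseteq(-\infty,0]$, generate a type I factor. We will see that $\bar\omega_\pm$ are split.

**Theorem B.** *Let $\mathcal A$ and $\mathcal B$ be the local $C^*$-algebras of two spatial histories. Let $\varphi_1,\dots,\varphi_n$ be distinct split states of $\mathcal A$, and $\psi_1,\dots,\psi_n$ distinct split states of $\mathcal B$. There is a $*$-isomorphism $\theta:\mathcal A\to\mathcal B$ which intertwines the flows and satisfies $\psi_i\circ\theta=\varphi_i$ for every $i$.*

*Remarks.* Without a flow, homogeneity of pure states is due to Powers for UHF algebras [16], and was extended to separable simple $C^*$-algebras in [9], [13]. Our last step is a back-and-forth argument of the kind used there. The difficulty here is that $\theta$ must commute exactly with every $\gamma_t$, and that convergence must be uniform on the unit ball of each $\mathcal A_I$.

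For spin chains, ground states joined by a gapped path are related by automorphisms [3]. De Roeck, Fraas and Carvalho [7], building on [11], carry every gapped ground state to a product state by cutting the chain with quasi-local unitaries. We also use cutting unitaries. Those arguments depend on rapid decay of correlations, whereas a split state comes with no rate of decay. Kümmerer and Maassen [14] construct Møller operators for noncommutative Markov chains, and these are isomorphisms when the chain is asymptotically complete.

The nearest classical analogue of Theorem B is the isomorphism theorem for weak Bernoulli processes [8]. We have borrowed from ergodic theory the idea of a finitely determined process, and the use of markers [12].

What replaces a rate of decay is the following result, which involves no dynamics. Let $K_1,\dots,K_n,K$ be separable Hilbert spaces with unit vectors $e_j\in K_j$. Put $H=K_1\otimes\dots\otimes K_n$ and $e=e_1\otimes\dots\otimes e_n$. Let $q_j$ be the projection onto $e_j^\perp$, acting in the $j$th factor.

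**Theorem C.** *For every $\eta>0$ there is a $\delta>0$, depending only on $\eta$, with the following property. If $\psi\in H\otimes K$ is a unit vector with $\|q_j\psi\|^2<\delta$ for every $j$, then there is a contraction $T:H\to H\otimes K$ with $Te=\psi$ and*
$$\|aT-Ta\|\le\eta\|a\|,\qquad a\in\mathcal B(K_j),\quad j=1,\dots,n.$$

*Remarks.* The point is that $n$ may be far larger than $1/\delta$. Then $\psi$ can be orthogonal to $e\otimes K$ and entangled over any distance. The quantity being estimated is essentially the Lipschitz constant of [6].

Section 2 reduces Theorem B to the case of Fock space, and section 3 proves Theorem C. Sections 4 and 5 construct automorphisms near the identity which move one split state close to another. Theorems A and B are proved in section 6.

## 1. Local systems and split states

By a *local system* we mean the algebras $\mathcal A_I\subseteq\mathcal A$ and the flow $\gamma$ of a history. Intervals are compact and nondegenerate unless we say otherwise, and $I^r=I+[-r,r]$. Each $\mathcal A_I$ is a type $\mathrm I_\infty$ factor $\mathcal B(H_I)$. Cutting the line at finitely many points decomposes $H$ as a tensor product. The local algebras to the left of $t$ generate $M_t$, and those to the right generate $M_t'$. Hence $\mathcal A_I$ is the commutant of the local algebras outside $I$.

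The local system of a tensor product of histories is written $\mathcal A\boxtimes\mathcal B$. Its local algebras are the von Neumann tensor products $\mathcal A_I\otimes\mathcal B_I$. The free system over $L^2(\mathbb R;\ell^2)$ is written $\mathcal F_\infty$.

From now on, *all isomorphisms and automorphisms are understood to intertwine the flows.* An isomorphism has *finite range* if, for some $r$, it and its inverse map the algebra of each $I$ into that of $I^r$. It is then normal on local algebras [17, Theorem V.5.1]. We give the states of $\mathcal A$ the topology of norm convergence on every $\mathcal A_I$.

For an operator $X$ and a von Neumann algebra $N$, put
$$\partial_N(X)=\sup\{\|[X,a]\|:a\in N,\ \|a\|\le1\}.$$
Let $\partial(X)$ be the supremum of $\partial_N(X)$ over the algebras $N$ of all unit intervals. If $N$ is generated by commuting type I factors $N_1,\dots,N_k$, then
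$$\partial_N(X)\le2\sum_i\partial_{N_i}(X). \tag{1.1}$$
To see this, average $X$ over the unitary groups of increasing finite-dimensional subalgebras with dense union in each $N_i$. A weak limit point lies in $N'$ and is within $\sum_i\partial_{N_i}(X)$ of $X$.

For $f\in C_c^\infty(\mathbb R)$ and bounded self-adjoint $X,Y$, Fourier inversion gives
$$\|f(X)-f(Y)\|\le C_f\|X-Y\|. \tag{1.2}$$

The GNS representation of a split state $\varphi$ is again a history with the same local system, and it has an invariant vector $\Omega$. We use the same letters $U$ and $M_t$ there. For local $b$, irreducibility gives $\gamma_t(b)\to\varphi(b)1$ weakly as $|t|\to\infty$. So if $b=b^*$ and $f$ is continuous,
$$\lim_{L\to\infty}\|f(b_L)\Omega-f(\varphi(b))\Omega\|=0,\qquad b_L=\frac3L\int_{L/3}^{2L/3}\gamma_x(b)\,dx. \tag{1.3}$$

**Proposition 1.4.** *The states $\bar\omega_\pm$ of an interaction are split. Isomorphisms of finite range carry split states to split states.*

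*proof.* We treat $\bar\omega_-$; the case of $\bar\omega_+$ is symmetric. (For the discrete analogue, compare [5].) On the observables to the left of $t$, $\bar\omega_-$ agrees with the normal state $\omega_-\circ\gamma_{-t}$ of $M_t$. So its half-line algebra is a normal image of $M$, hence a type I factor.

For purity, let $\rho\le C\bar\omega_-$ be a state. Each $\rho\circ\gamma_t$ defines a normal state $\rho_t\le C\omega_-$ of $M$, and $\rho_0=\rho_t\circ\alpha_t^-$ for $t\ge0$. The states dominated by $C\omega_-$ form a norm compact set, because $M$ is a type I factor. By [2, (4.1)], $\|\sigma\circ\alpha^-_t-\omega_-\|\to0$ for every normal state $\sigma$, and the convergence is uniform on compact sets. Thus $\rho_0=\omega_-$. The same applies to each translate of $\rho$, so $\rho=\bar\omega_-$.

Now let $\theta:\mathcal A\to\mathcal B$ have range $r$, and represent $\mathcal A$ through $\theta$ on the GNS space of a split state of $\mathcal B$. Let $N_-$ and $N_+$ be generated by the $\mathcal A_I$ to the left of $-r$ and to the right of $r$. They lie in complementary type I factors, so they generate a copy of $N_-\otimes N_+$. By irreducibility this is the commutant of $\mathcal A_{[-r,r]}$, a type I factor. Hence $N_-$ is a type I factor. ∎

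**Lemma 1.5.** *Let $\varphi$ be split and $\epsilon>0$. There are $r>0$ and a unitary $c\in\mathcal A_{[-r,r]}$ such that, whenever $y-x\ge2r$, the vector $\gamma_x(c)\gamma_y(c)\Omega$ is at distance less than $\epsilon$ from a product of unit vectors*
$$\lambda\otimes\psi\otimes\mu\in H_{(-\infty,x]}\otimes H_{[x,y]}\otimes H_{[y,\infty)}.$$

*proof.* The unit balls of the $M_{-t}$ are weak$^*$ compact and decrease to a set of scalars. So if a normal functional on $M_0$ vanishes at $1$, its restriction to $M_{-t}$ tends to zero in norm. Every normal functional on $M_0\otimes M_0'$ is a norm limit of sums of product functionals. It follows that on $M_{-t}\otimes M_0'$ the state of $\Omega$ is asymptotic in norm to the product of its marginals.

By translation the same holds on $M_{-r}\otimes M_r'$ as $r\to\infty$. The product of the marginals is induced by a vector in $H$ which is a product across $0$: purify the left marginal in $H_{[-r,0]}$ and the right one in $H_{[0,r]}$. By Uhlmann's theorem [19], vectors with nearby marginals on one tensor factor can be brought near each other by a unitary of the other. So for large $r$ there is a unitary $c\in\mathcal A_{[-r,r]}$ with $c\Omega$ as close as we like to a product across $0$.

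Then $\gamma_x(c)\gamma_y(c)\Omega$ is equally close to a product across $x$, and to a product across $y$. It is therefore nearly fixed by a minimal projection of $M_x$ and by one of $M_y'$. Apply both projections and normalize. ∎

## 2. Uniqueness of the local system

In this section we ignore states, and show that all spatial local systems are isomorphic with finite range. We use the Wiener–Itô identification of $\Gamma$ with the $L^2$ space of a two-sided Brownian motion $B$. The vacuum is the constant function, and $\mathcal F_I$ acts on the increments in $I$, which we call the *noise in $I$*.

**Proposition 2.1.** *For any local systems $\mathcal A$ and $\mathcal B$, there is an isomorphism of finite range from $\mathcal A\boxtimes\mathcal F$ onto $\mathcal B\boxtimes\mathcal F$.*

*proof.* We first extract from the noise a locally finite set with bounded gaps. Let $Y(d)$ be the set of $x$ at which $B$ attains its maximum over $[x-d,x+d]$. Almost surely these sets are locally finite, and they increase to a dense set as $d\downarrow0$.

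Choose $1\ge d_1\ge d_2\ge\dots$ so that, with probability at least $1-2^{-k}$, every point of $[-k,k]$ is within $2^{-k-1}$ of $Y_k=Y(d_k)$. Put
$$X=Y_1\cup\bigcup_{k\ge2}\{x\in Y_k:\operatorname{dist}(x,Y_{k-1})>2^{-k}\}.$$
By the Borel–Cantelli lemma, $X$ is locally finite. By induction on $k$, every point of $Y_k$ is within $\sum_{i\le k}2^{-i}<1$ of $X$. So the gaps of $X$ have length at most $2$. The construction commutes with translations, and $X\cap I$ depends only on the noise in $I^2$.

Let $E$ and $E'$ be the product systems of the future semigroups of $\mathcal A$ and $\mathcal B$. We may identify $H_{[x,y]}$ with $E(y-x)$, compatibly with translation and concatenation, and similarly for $\mathcal B$. By measurable triviality of product systems [1], there is a Borel family of unitaries $w_\ell:E(\ell)\to E'(\ell)$, $\ell>0$.

The set $X$ cuts an interval $J$ into pieces of lengths $\ell_1,\dots,\ell_m$. Let $W_J:E(|J|)\otimes\Gamma\to E'(|J|)\otimes\Gamma$ be the decomposable unitary with fibres $w_{\ell_1}\otimes\dots\otimes w_{\ell_m}$. Define
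$$\theta(a)=W_JaW_J^*,\qquad a\in(\mathcal A\boxtimes\mathcal F)_I,\quad J\supseteq I^5.$$

Suppose that $J'$ is obtained from $J$ by adding intervals of lengths $s,t$ at its ends. In $W_{J'}^*(w_s\otimes W_J\otimes w_t)$, all factors between the first and last points of $X\cap J$ cancel. What remains acts outside $I$ and depends only on the noise outside $I$, so it commutes with $a$. Thus $\theta(a)$ is independent of $J$. The map $\theta$ is an equivariant homomorphism of finite range, and the same construction with $w_\ell^*$ gives its inverse. ∎

**Proposition 2.2.** *If $\mathcal A$ is spatial, there is an isomorphism of finite range from $\mathcal A$ onto $\mathcal A\boxtimes\mathcal F$.*

*proof.* The range projections of an intertwining semigroup of isometries give minimal projections $p_I\in\mathcal A_I$. These are covariant, multiply over adjacent intervals, and tend strongly to $1$ as $I$ shrinks to a point. They define a split product state. Let $H^0$ be its GNS space, and regard $H^0$ as the subspace $H^0\otimes\text{vacuum}$ of $H=H^0\otimes\Gamma$.

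By [15, section 3], which develops ideas of Tsirelson [18], there is a projection-valued measure on closed sets $Z_0\subseteq\mathbb R$ for which $p_I$ is the event $Z_0\cap I=\emptyset$. Almost surely $Z_0$ is compact, and it almost surely misses any given point. Let $Z_1$ be the finite set of particle positions in $\Gamma$, and put $Z=Z_0\cup Z_1$. By Fubini's theorem, $Z_0\cap Z_1=\emptyset$ almost surely. We identify $H_J$ with the subspace of $H$ on which $Z\subseteq J$.

We claim the following.

(2.3) *Given $\epsilon>0$ and finitely many vectors $\xi\in H^0$, $\zeta\in H$, there is a self-adjoint unitary $W$ commuting with $U$ such that $\operatorname{Ad}W$ has range at most $\epsilon$, $\|W\xi-\xi\|<\epsilon$, and $\operatorname{dist}(W\zeta,H^0)<\epsilon$.*

Fix $d>0$, and consider the subspace where $Z\ne\emptyset$ and $\operatorname{diam}Z\le d$. On it, $\min Z$ and $U$ form a system of imprimitivity. So the subspace is $L^2(\mathbb R;K)$, with $\min Z$ the coordinate and $U$ the translation group. The part where $Z_0=\emptyset$ and $Z_1$ is one point is $L^2(\mathbb R;\mathbb Ck_0)$ for a unit vector $k_0$. The part where $Z_1=\emptyset$ is $L^2(\mathbb R;K')$, with $K'\perp k_0$.

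The function $\operatorname{diam}Z$ defines an operator on $K'$. Its spectrum is $[0,d]$, because any two small intervals can be excited with everything else left empty. Hence $K'$ contains an orthonormal sequence $k_1,k_2,\dots$. Let $s$ be the unitary on $K$ which exchanges $k_0$ with $k_n$ and fixes their orthogonal complement.

Call $x\in Z$ *free* if $Z$ misses both $(x-3d,x)$ and $(x+d,x+5d)$. Replacing $Z\cap[x,x+d]$ by another closed subset of $[x,x+d]$ containing $x$ does not change the set of free points. We define $W$ by applying $s$ at every free point.

In detail, a half-open interval $\Delta$ of length at most $d$ contains at most one free point. If it contains one, the tensor factor belonging to $\bar\Delta+[0,d]$ lies in $L^2(\Delta;K)$, and the remaining conditions for freeness involve that factor only through the coordinate $x$. Let $W_\Delta$ act as $s$ on this event and as the identity elsewhere.

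These unitaries are covariant, and $W_\Delta$ is localized in $\bar\Delta+[-3d,5d]$. They commute for disjoint intervals, and multiply when an interval is subdivided. Their product $W$ over a partition of $\mathbb R$ converges strongly and is independent of the partition. So $W$ commutes with $U$, and $\operatorname{Ad}W$ has range at most $9d$.

For small $d$, each $\zeta$ is nearly supported on the event that no point of $Z_1$ has another point of $Z$ within $5d$. Fix such a $d<\epsilon/9$. As $n\to\infty$, the projection onto the event that some free point carries $k_n$ tends strongly to $0$. Off this last event, $W$ fixes $H^0$ and maps the first event into $H^0$. This proves (2.3).

Take dense sequences $\xi_i$ in $H^0$ and $\zeta_i$ in $H$, and let $P$ be the projection onto $H^0$. Define $V_0=1$ and $V_n=V_{n-1}W_n$. Here $W_n$ is given by (2.3) with $\epsilon=2^{-n}$, for the vectors
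$$\xi=\xi_i\ (i\le n),\qquad \xi=PV_m^*\zeta_i\ (i\le m<n),\qquad\zeta=V_{n-1}^*\zeta_i\ (i\le n).$$
On $H^0$ the $V_n$ converge strongly to an isometry $V:H^0\to H$ which intertwines the translations. Since $\|VPV_m^*\zeta_i-\zeta_i\|\le2^{1-m}$ for $i\le m$, it is onto.

For $a\in\mathcal A_I$, the operator $VaV^*$ is the strong limit of $V_n(a\otimes1)V_n^*$, so it is localized in $I^1$. Taking commutants of the algebras outside an interval gives the corresponding inclusion for $V^*$. Thus $\operatorname{Ad}V$ is the required isomorphism. ∎

Since $\mathcal F_\infty\boxtimes\mathcal F=\mathcal F_\infty$, the two propositions give the following.

**Corollary 2.4.** *Every system $\mathcal A\boxtimes\mathcal F$, and every spatial system, is isomorphic with finite range to $\mathcal F_\infty$.*

## 3. Vectors that are locally close to a product

We now prove Theorem C. Think of $e$ as a vacuum and of $\psi$ as a dilute gas of excitations. The natural candidate for $T$ adds the excitations of $\psi$ to those of its argument. That operator can have enormous norm. We will find a single positive operator $D$ which controls all of its defects, and whose logarithm changes by a bounded amount under a unitary in any one factor. A slowly varying cutoff in $\log D$ then removes the defects.

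*proof of Theorem C.* Assume first that all spaces are finite-dimensional, and let $\delta<1$. Put $p_j=1-q_j$. Define $t_j:K_j\otimes K_j\to K_j$ by
$$t_j(e_j\otimes x)=t_j(x\otimes e_j)=x,\qquad t_j(q_j\otimes q_j)=0.$$
Pairing the $j$th factor of $\psi$ with the $j$th factor of $\xi$, set
$$T_0\xi=(t_1\otimes\dots\otimes t_n\otimes1_K)(\psi\otimes\xi),\qquad\xi\in H.$$
Then $T_0e=\psi$. If $F_j$ is the flip of $K_j\otimes K_j$, we have
$$0\le t_j^*t_j\le s_j:=1+F_j-p_j\otimes p_j.$$
Indeed, $s_j-t_j^*t_j=(1+F_j)(q_j\otimes q_j)$.

Choose orthonormal bases containing the $e_j$, and use them to define complex conjugates and transposes. Let $\Phi_j=\sum f\otimes f$, summed over the basis vectors $f\ne e_j$ of $K_j$. Let $c_j$ be the rank-one operator $z\mapsto\langle z,\Phi_j\rangle\,e_j\otimes e_j$. Transposition in the first factor sends
$$s_j\mapsto(1+c_j)^*(1+c_j),\qquad F_j(q_j\otimes q_j)\mapsto c_j^*c_j,\qquad q_j\otimes1\mapsto q_j\otimes1. \tag{3.1}$$
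The expectation of an operator in $\psi\otimes\xi$ equals that of its partial transpose in $\bar\psi\otimes\xi$. (The first rule in (3.1) is a form of Bombieri's identity for the norm of a product of polynomials; see [4].)

Put $C=\prod_i(1+c_i)$ and $C_j=\prod_{i\ne j}(1+c_i)$, and define
$$B\xi=(C-1)(\bar\psi\otimes\xi),\qquad B_j\xi=(C_j-1)(\bar\psi\otimes\xi),\qquad Y_j(\xi)=\|(q_j\otimes1)C_j(\bar\psi\otimes\xi)\|.$$
By (3.1), $\|T_0\xi\|\le\|C(\bar\psi\otimes\xi)\|$, so
$$\|T_0\xi\|\le\|\xi\|+\|B\xi\|. \tag{3.2}$$
Since $(q_j\otimes1)c_j=0$, we may replace $C_j$ by $C$ in the definition of $Y_j$. Hence
$$Y_j(\xi)\le\sqrt\delta\,\|\xi\|+\|B\xi\|. \tag{3.3}$$

Again by (3.1), $Y_j(\xi)^2$ is the expectation of $(q_j\otimes1)\prod_{i\ne j}s_i$ in $\psi\otimes\xi$. Likewise $\|c_jC_j(\bar\psi\otimes\xi)\|^2$ is the expectation of the smaller operator $F_j(q_j\otimes q_j)\prod_{i\ne j}s_i$. Therefore
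$$\|B\xi-B_j\xi\|\le Y_j(\xi). \tag{3.4}$$

Let $u$ be a unitary in $\mathcal B(K_j)$. Neither $\|B_j\xi\|$ nor $Y_j(\xi)$ changes when $\xi$ is replaced by $u\xi$. So (3.3) and (3.4) give the key inequality
$$\|Bu\xi\|\le\|B\xi\|+2Y_j(\xi)\le3\|B\xi\|+2\sqrt\delta\,\|\xi\|. \tag{3.5}$$

Split $T_0$ into two terms according to $\psi=p_j\psi+q_j\psi$. The first term commutes with $u$. The second sends $\xi$ to a vector of norm at most $Y_j(\xi)$, because $t_j(q_j\otimes1)$ is a contraction. Thus
$$\|(uT_0-T_0u)\xi\|\le2Y_j(\xi). \tag{3.6}$$

Now put $D=B^*B+\delta1$. Since $Be=0$, we have $De=\delta e$. Applying (3.5) to $u$ and $u^*$ gives $D/14\le u^*Du\le14D$. The logarithm is operator monotone, so
$$\|u^*(\log D)u-\log D\|\le\log14.$$

Fix a smooth $f:\mathbb R\to[0,1]$ supported in $[-1,1]$ with $f(0)=1$. Put
$$\Lambda=\tfrac12\log(1/\delta),\qquad g=f\bigl(\Lambda^{-1}\log(D/\delta)\bigr),\qquad T_1=T_0g.$$
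Then $ge=e$. We have $\|Bg\|\le\delta^{1/4}$, since $D\le\sqrt\delta$ on the range of $g$. By (1.2), $\|[u,g]\|\le3C_f/\Lambda$.

It follows that $T_1e=\psi$ and $\|T_1\|\le1+\delta^{1/4}$. Moreover, (3.2)–(3.6) yield
$$\begin{aligned}\|uT_1-T_1u\|&\le\|(uT_0-T_0u)g\|+\|[u,g]\|+\|Bug\|+\|Bgu\|\\&\le3C_f/\Lambda+10\,\delta^{1/4}.\end{aligned}$$

Write $T_1^*\psi=e+z$ with $z\perp e$. Then $\|z\|^2\le(1+\delta^{1/4})^2-1$. Define $Te=\psi$, and for $\xi\perp e$ let $T\xi$ be the component of $T_1\xi/(1+\delta^{1/4})$ orthogonal to $\psi$. This is a contraction within $\|z\|+\delta^{1/4}$ of $T_1$. So $\|uT-Tu\|\le\eta$ once $\delta$ is small enough. The unit ball of $\mathcal B(K_j)$ is the convex hull of its unitaries, and the finite-dimensional case follows.

In general, choose increasing finite-dimensional subspaces of each $K_j$ and of $K$, with dense unions and containing the $e_j$. The normalized projections of $\psi$ eventually satisfy the hypothesis. Extend the resulting contractions by zero, and let $T$ be a weak limit point. Then $Te=\psi$. The estimate holds for all $a$ supported in the chosen subspaces, hence for all $a$ by weak approximation. ∎

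Since $T$ is a contraction, we also have $T^*\psi=e$.

## 4. Changing a state on a long interval

Let $\mathcal A$ be any local system. We construct an operator which converts one split state into another on most of a long interval, and which nearly commutes with the algebra of every unit interval.

Lemma 1.5 cuts the interval into blocks, and Theorem C deals with the blocks. The cutting unitaries are far from central. We dilute their effect by superposing all positions of the cuts, using one particle of an auxiliary free field to record the position.

**Proposition 4.1.** *Let $\varphi$ be split and $0<\eta\le\infty$. There are an open neighborhood $\mathcal U$ of $\varphi$, equal to the whole state space if $\eta=\infty$, and a constant $C$, with the following property.*

*Let $\varphi'\ne\varphi''$ be split states in $\mathcal U$, and let $\rho_1,\dots,\rho_m$ be split states different from $\varphi'$. Let $0<\epsilon<1/10$ and $\kappa=\epsilon^3/10$. Write $\Omega$ for the GNS vector of $\varphi'\otimes\omega_0$. For every large $L$ there are a self-adjoint $h\in(\mathcal A\boxtimes\mathcal F)_{[0,L]}$ and a unit vector $\Xi\perp\Omega$ such that:*

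*(4.1.1) $\|h\|\le C$ and $\partial(h)\le\eta$.*

*(4.1.2) $\|h\Omega-\Xi\|\le\epsilon$, $\|h\Xi-\Omega\|\le\epsilon$, and $\|U_y\Xi-\Xi\|\le\epsilon$ for $|y|\le\kappa L$.*

*(4.1.3) $(\rho_i\otimes\omega_0)(h^2)\to0$ as $L\to\infty$.*

*(4.1.4) On $(\mathcal A\boxtimes\mathcal F)_I$, the norm distance from the state of $\Xi$ to $\varphi''\otimes\omega_0$ tends to $0$ as $L\to\infty$, uniformly over intervals $I\subseteq[\epsilon L,(1-\epsilon)L]$ of a fixed length.*

*proof.* Suppose first that $\eta<\infty$.

*The neighborhood.* Choose an integer $k$ with $30/\sqrt k\le\eta$, and let $\delta$ be given by Theorem C for the tolerance $1/k$. Apply Lemma 1.5 to $\varphi$ with tolerance $\sqrt\delta$, obtaining $c$ and $r$. Put $R=k^2(2r+1)$.

There is a unit vector $e_0\in H_{[0,R]}$ such that, with $q$ the projection onto $e_0^\perp$, the projection
$$Q=(c\gamma_R(c))^*\,q\,(c\gamma_R(c))$$
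satisfies $\varphi(Q)<\delta$. Let $\mathcal U=\{\rho:\rho(Q)<\delta\}$.

*Conversion with fixed cuts.* Let $\Omega'$ be the GNS vector of $\varphi'$. Choose $0<\epsilon'<\epsilon/2$ with $\epsilon'+\varphi'(Q)^{1/2}<\sqrt\delta$. Apply Lemma 1.5 to $\varphi'$ and $\epsilon'$, obtaining $c'$ and $r'$.

Put $S=\lfloor\epsilon L/4\rfloor$. Let $J_0=[S,S+nR]$, with $n$ the largest integer such that $S+nR\le L-2S$. Divide $J_0$ into $n$ blocks of length $R$, each carrying a translate of $e_0$. Let $e\in H_{J_0}$ be the product of these vectors, and let $q_j$ be the translates of $q$. Put
$$G=\prod_{j=0}^n\gamma_{S+jR}(c),\qquad J=J_0^{\,r+r'}.$$
Each $G^*q_jG$ is a translate of $Q$ localized in $J_0^{\,r}$.

Let $G'$ be the product of the translates of $c'$ to the two endpoints of $J$. It commutes with the algebra of $J_0^{\,r}$, and $G'\Omega'$ is within $\epsilon'$ of a product $\lambda\otimes\psi'\otimes\mu$ with $\psi'\in H_J$. Choose also a unit vector $\psi''\in H_J$ which induces $\varphi''$ on the algebra of $J_0^{\,r}$. Then for every $j$,
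$$\|q_jG\psi'\|^2<\delta,\qquad\|q_jG\psi''\|^2<\delta.$$

Theorem C gives contractions $T',T'':H_{J_0}\to H_J$ sending $e$ to $G\psi'$ and $G\psi''$. Each commutes within $1/k$ with the unit ball of every block algebra. Define
$$v=G^*T''T'^*GG',\qquad\zeta=\lambda\otimes\psi''\otimes\mu.$$
Then $v$ is a contraction, and
$$\|v\Omega'-\zeta\|\le\epsilon',\qquad\|v^*\zeta-\Omega'\|\le\epsilon'. \tag{4.2}$$
For large $L$, the operators $\gamma_x(v)$ with $0\le x\le S$ are all localized in $[0,L]$.

*Superposing the cuts.* Let $H'$ be the GNS space of $\varphi'$. Define a contraction $V:H'\to L^2([0,S];H')$ by
$$(V\xi)(x)=S^{-1/2}\gamma_x(v)\xi.$$
Let $a$ be a contraction in $\mathcal A_I$, where $|I|=1$. We have $\|[\gamma_x(v),a]\|\le2/k$ unless $I-x$ meets the interval of one of the factors of $G$ or $G'$. The exceptional $x$ fill a proportion at most $k^{-2}+o(1)$ of $[0,S]$. So for large $L$,
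$$\|Va-aV\|\le3/k. \tag{4.3}$$

Next we store $x$ in the free field. Divide $[0,S]$ into unit cells, and let $N$ be the number of cells that contain a particle. Define $\sigma_i:L^2[0,S]\otimes\Gamma\to\Gamma$ as follows. If cell $i$ is empty in $\xi$, then $\sigma_i(g\otimes\xi)$ is obtained by inserting there one particle, whose wave function is the restriction of $g$ to the cell. If cell $i$ is occupied, the result is $0$.

Put $\sigma=\sum_i\sigma_i$. The $\sigma_i$ are partial isometries with orthogonal initial spaces, so $\sigma\sigma^*=\sum\sigma_i\sigma_i^*\le N$. With $\chi(t)=\max(0,1-(t-1)/k)$, it follows that $\|\chi(N)\sigma\|\le\sqrt k$.

Choose a self-adjoint local $b$ whose value under $\varphi'$ differs from its values under $\varphi''$ and all the $\rho_i$. Choose $f\in C_c^\infty(\mathbb R)$, with $0\le f\le1$, equal to $1$ at the first value and $0$ at the others. With $b_L$ as in (1.3), define operators on $H'\otimes\Gamma$ by
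$$w=\chi(N)\,\sigma\,V\,f(b_L),\qquad h=w+w^*.$$
They belong to $(\mathcal A\boxtimes\mathcal F)_{[0,L]}$, and $\|h\|\le C:=2\sqrt k$.

*Proof of (4.1.1).* For $a$ as above, $\|[f(b_L),a]\|=O(1/L)$ by (1.2). Hence (4.3) gives $\|[w,a]\|\le3/\sqrt k+o(1)$.

Now fix a cell $i$, and define $N'$ and $\sigma'$ by omitting it. The operator $\chi(N')\sigma'Vf(b_L)$ commutes with the free field algebra of that cell. It is within $k^{-1/2}+S^{-1/2}$ of $w$, because
$$\|(\chi(N)-\chi(N'))\sigma'\|\le k^{-1/2},\qquad\|\chi(N)\sigma_iV\|\le S^{-1/2}.$$
A unit interval is covered by two integer cells. So (1.1) gives $\partial(w)\le14/\sqrt k+o(1)$, and (4.1.1) follows.

*The remaining assertions.* In the one-particle subspace $L^2(\mathbb R;H')$ of $H'\otimes\Gamma$, put
$$\Xi(x)=S^{-1/2}1_{[0,S]}(x)\,U_x\zeta.$$
For $|y|\le\kappa L$ we have $\|U_y\Xi-\Xi\|^2=2|y|/S\le\epsilon^2$.

For every $x\in[0,S]$, the vector $U_x\zeta$ induces $\varphi''$ on the algebra of $[\epsilon L,(1-\epsilon)L]$. The particle lies in $I$ with probability at most $|I|/S$. This proves (4.1.4).

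By (1.3), $f(b_L)$ asymptotically fixes $\Omega$. It asymptotically annihilates $\Xi$, since $\|f(b_L)\Xi\|^2=\varphi''(f(b_L)^2)$, and likewise the GNS vectors of the $\rho_i\otimes\omega_0$. Since $\sigma^*$ kills the vacuum, (4.1.3) follows. We also obtain
$$h\Omega=\bigl[x\mapsto S^{-1/2}1_{[0,S]}(x)\,U_xv\Omega'\bigr]+o(1),$$
$$h\Xi=f(b_L)\Bigl(\frac1S\int_0^SU_xv^*\zeta\,dx\Bigr)\otimes\text{vacuum}+o(1).$$
Together with (4.2), this gives (4.1.2).

If $\eta=\infty$, take $k=r=R=1$ and $\epsilon'=\epsilon/3$. Replace $G^*T''T'^*G$ by the rank-one partial isometry on $H_J$ that sends $\psi'$ to $\psi''$. No condition on $\varphi'$ or $\varphi''$ is then needed. ∎

## 5. Restoring stationarity

The unitary $e^{-i\pi h/2}$ changes $\varphi'$ into $\varphi''$ on one long interval. We wish to apply it on a family of intervals that nearly covers the line, without breaking translation invariance.

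The positions of the intervals will be read from the noise of a second free field. They must be insensitive to the noise in any one unit interval. Sharp positions will not do, since $\gamma$ is not norm continuous. We use spread-out weights instead, which is possible because $\Xi$ is almost translation invariant.

**Lemma 5.1.** *Let $\epsilon$ and $\kappa$ be as in Proposition 4.1. There is a constant $A$ such that, for all large $L$, there are nonnegative functions $m_x=\gamma_x(m_0)$ of the noise, continuous in $x$, with the following properties.*

*(5.1.1) $m_x$ depends only on the noise within $AL$ of $x$. It changes by $O(L^{-3/2})$, uniformly, when the noise is altered in a unit interval.*

*(5.1.2) The set $\{x:m_x\ne0\}$ is always a union of clusters of diameter at most $\kappa L$, at mutual distance at least $L$. Each cluster has mass $\int m_x\,dx\le4$.*

*(5.1.3) With probability at least $1-8\epsilon$, some cluster lies in $[-(1-2\epsilon)L,-2\epsilon L]$ and has mass within $\epsilon$ of $1$.*

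*proof.* Put $P=(1+2\kappa)L$, and fix a real $g\in C_c^\infty(-\frac12,\frac12)$ with $\|g\|_2=1$. For $A\ge4$ define
$$Z_x=(AL)^{-1/2}\int g\Bigl(\frac{y-x}{AL}\Bigr)e^{2\pi i(x-y)/P}\sin(B_{y+1}-B_y)\,dy.$$
For $\tau>0$, define a Lipschitz function on $\mathbb C$ by
$$\beta(z)=\frac4\kappa\Bigl(1-\frac{4|t|}\kappa\Bigr)_+\min(1,|z|/\tau),\qquad z=|z|e^{2\pi it},\quad|t|\le\tfrac12.$$
Then set
$$b_x=\beta(Z_x)/P,\qquad m_x=\Bigl(b_x-\max_{\kappa L\le|y-x|\le L}b_y\Bigr)_+.$$

Altering the noise in a unit interval changes each $Z_x$ by $O(L^{-1/2})$, since the sine is bounded. This gives (5.1.1). By construction $m_xm_y=0$ when $\kappa L\le|x-y|\le L$, and $m_x\le4/(\kappa L)$. This gives (5.1.2).

Suppose for a moment that $Z_x=e^{2\pi ix/P}Z_0$ and $|Z_0|\ge2\tau$. Then $b$ consists of bumps of mass $1$ and width $\kappa P/2<\kappa L$, centered at the points where $\arg Z_x=0$. The gaps between them are longer than $L$, so $m=b$.

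By continuity there is a $\tau'>0$, independent of $A$ and $L$, for which the following holds. If
$$|Z_0|\ge2\tau,\qquad\sup_{|x|\le3L}|Z_x-e^{2\pi ix/P}Z_0|\le\tau', \tag{5.2}$$
then a cluster of mass within $\epsilon$ of $1$ lies within $\kappa L$ of the point $y_0\in(-P,0]$ defined by $e^{2\pi iy_0/P}Z_0>0$.

The process $\sin(B_{y+1}-B_y)$ is bounded, centered and $1$-dependent. Its covariance is nonnegative and not identically zero. By the central limit theorem for such processes [10], $Z_0$ has a Gaussian limit as $L\to\infty$. As $A\to\infty$, this limit tends to a fixed nondegenerate rotation invariant Gaussian. Also, the $x$-derivative of $e^{-2\pi ix/P}Z_x$ has $L^2$ norm $O(1/(AL))$, so the supremum in (5.2) has expectation $O(1/A)$.

Choose $\tau$ small, then $A$ large, then $L$ large. Then (5.2) fails with probability less than $2\epsilon$, and $y_0$ is nearly uniform on $(-P,0]$. A uniform point has its $\kappa L$-neighborhood inside the interval of (5.1.3) with probability at least $1-5\epsilon$. This proves (5.1.3). ∎

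Put $\mathcal C=\mathcal A\boxtimes\mathcal F\boxtimes\mathcal F$. For a locally normal state $\rho$ of $\mathcal A$, write $\tilde\rho=\rho\otimes\omega_0\otimes\omega_0$.

**Proposition 5.3.** *Let $\varphi$ be a split state of $\mathcal A$, let $I_0$ be an interval, and let $0<\eta\le\infty$. There is an open neighborhood $\mathcal U$ of $\varphi$, equal to the whole state space if $\eta=\infty$, with the following property.*

*Let $\varphi',\varphi''\in\mathcal U$ be split, and let $\rho_1,\dots,\rho_m$ be split states different from $\varphi'$. There are automorphisms $\theta$ of $\mathcal C$, of finite range and with $\|(\theta-\mathrm{id})|_{\mathcal C_{I_0}}\|\le\eta$, for which*
$$(\tilde\varphi'\circ\theta,\ \tilde\rho_1\circ\theta,\dots,\tilde\rho_m\circ\theta)\quad\text{is arbitrarily close to}\quad(\tilde\varphi'',\ \tilde\rho_1,\dots,\tilde\rho_m).$$

*proof.* We may assume $\varphi'\ne\varphi''$. After changing the origin and unit of time, we may assume $I_0=[0,1]$. Apply Proposition 4.1 with $\eta/30$. Fix $\epsilon$, and take $h$, $\Xi$ and $m_x$ for large $L$, with $m_x$ in the last copy of $\mathcal F$. For an interval $J$ put
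$$X_J=\int_J\gamma_x(h)\otimes m_x\,dx,\qquad u_J=e^{i\pi X_J/2}.$$
For each value of the noise, the contributions of different clusters commute, by (5.1.2).

Let $a\in\mathcal C_I$ and $J'\supseteq J\supseteq I^{(A+2)L}$. In $u_J^*u_{J'}$, the clusters contained in $J$ cancel. What remains is determined by the $\gamma_x(h)$ and $m_x$ with $x$ farther than $(A+1)L$ from $I$, so it commutes with $a$. Hence
$$\theta(a)=u_Jau_J^*$$
is independent of $J$. This defines an automorphism of finite range, whose inverse is obtained from $-h$. It commutes with the flow because $\gamma_t(u_J)=u_{J+t}$.

*The size of $\theta$.* For the commutator of $X_J$ with $(\mathcal A\boxtimes\mathcal F)_{[0,1]}$, only $x\in[-L,1]$ contribute. This interval meets at most two clusters, so the commutator with a contraction is at most $8\,\partial(h)$.

By (5.1.1), freezing the noise in a fixed interval $I$ changes $X_J$ by $O(L^{-1/2})$. Therefore
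$$\partial_{1\otimes\mathcal F_I}(X_J)=O(L^{-1/2}). \tag{5.4}$$
By (1.1), every contraction $a\in\mathcal C_{[0,1]}$ satisfies
$$\|\theta(a)-a\|\le\tfrac\pi2\|[X_J,a]\|\le8\pi\,\partial(h)+o(1)\le\eta$$
when $L$ is large.

*The states $\rho_i$.* Fix an interval $I$ and take $J=I^{(A+2)L}$. The mass of $m$ on $J$ is bounded independently of $L$ and of the noise. By (4.1.3), $X_J$ asymptotically annihilates the GNS vector of $\tilde\rho_i$. So $\tilde\rho_i\circ\theta\to\tilde\rho_i$ in norm on $\mathcal C_I$ as $L\to\infty$.

*The state $\varphi'$.* Fix a value of the noise in the event (5.1.3), and let $y$ be a point of the cluster described there. Let $\bar h$ be the integral of $m_x\gamma_x(h)$ over that cluster. For large $L$, no other cluster acts on $I$. So for this value of the noise, $\theta$ acts on $(\mathcal A\boxtimes\mathcal F)_I$ as $\operatorname{Ad}e^{i\pi\bar h/2}$.

By (4.1.2),
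$$\bar h\,\Omega=U_y\Xi+O(\epsilon),\qquad\bar h\,U_y\Xi=\Omega+O(\epsilon),$$
with constants depending only on $C$. Thus $\Omega\pm U_y\Xi$ are approximate eigenvectors of $\bar h$ with eigenvalues $\pm1$, and
$$e^{-i\pi\bar h/2}\Omega=-iU_y\Xi+O(\epsilon).$$
Since $I-y\subseteq[\epsilon L,(1-\epsilon)L]$, (4.1.4) applies. Averaging over the noise, we find that $\tilde\varphi'\circ\theta$ is within $O(\epsilon)+o(1)$ of $\varphi''\otimes\omega_0$ on $(\mathcal A\boxtimes\mathcal F)_I$.

Finally, (5.4) shows that $\tilde\varphi'\circ\theta$ gives the vacuum projection of the last copy of $\mathcal F_I$ a value tending to $1$. So it is within $O(\epsilon)+o(1)$ of $\tilde\varphi''$ on all of $\mathcal C_I$. The constant $C$ does not depend on $\epsilon$. Taking $\epsilon$ small and then $L$ large completes the proof. ∎

## 6. The isomorphism theorem

It remains to remove the auxiliary fields and pass to a limit. In $\mathcal F_\infty$ the auxiliary fields can be found among the components that the given states leave almost empty.

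**Lemma 6.1.** *Let $\Phi$ be an $n$-tuple of distinct split states of $\mathcal A=\mathcal F_\infty$, let $I$ be an interval, and let $0<\eta\le\infty$. There is a neighborhood $\mathcal U(\Phi,I,\eta)$ of $\Phi$, equal to the whole space if $\eta=\infty$, such that every $n$-tuple of split states in it lies in the closure of*
$$\{\Phi\circ\theta:\ \theta\text{ has finite range},\ \|(\theta-\mathrm{id})|_{\mathcal A_I}\|\le\eta\}.$$

*proof.* Choose unitaries $\ell^2\to\ell^2\oplus\mathbb C^2$, the $k$th of which fixes the first $k$ basis vectors. Second quantization gives isomorphisms $\Sigma_k:\mathcal A\to\mathcal C$ of range zero. On each local Fock space, the implementing unitaries converge strongly to the map that tensors a vector with the vacuum. Hence $\rho\circ\Sigma_k^{-1}\to\tilde\rho$ for every locally normal state $\rho$.

Replace the automorphism $\theta$ of Proposition 5.3 by $\Sigma_k^{-1}\theta\Sigma_k$, with $k$ large. Since $\theta$ has finite range, we obtain that proposition for automorphisms of $\mathcal A$ itself, with the tildes removed.

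Let $\mathcal U(\Phi,I,\eta)$ be the product of the resulting neighborhoods of the entries of $\Phi$, for the tolerance $\eta/n$. Given a target tuple in it, we move the entries one at a time. At step $i$ we bring the $i$th entry close to its target and disturb the others as little as we please. In particular, the entries still to be moved stay in their neighborhoods. The entries remain distinct, and they remain split by Proposition 1.4. The product of the $n$ automorphisms is within $\eta$ of the identity on $\mathcal A_I$. ∎

*proof of Theorem B.* By Corollary 2.4 and Proposition 1.4, we may assume $\mathcal A=\mathcal B=\mathcal F_\infty$. Let $\Phi$ and $\Psi$ be the two given tuples.

We construct automorphisms $\beta_1=\mathrm{id},\beta_2,\beta_3,\dots$ of finite range. Write $\Phi_k=\Phi\circ\beta_k$ for odd $k$, and $\Phi_k=\Psi\circ\beta_k$ for even $k$. Once $\beta_k$ is known, choose an interval $I_k$ whose algebra contains both $\mathcal A_{[-k,k]}$ and $\beta_k^{-1}(\mathcal A_{[-k,k]})$. We require that
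$$\Phi_{k+1}\in\mathcal U(\Phi_k,I_k,2^{-k}),\qquad\|(\Phi_{k+1}-\Phi_k)|_{\mathcal A_{[-k,k]}}\|<2^{-k}, \tag{6.2}$$
the norm being the maximum over the entries.

The case $\eta=\infty$ of Lemma 6.1 provides $\beta_2$ satisfying (6.2) for $k=1$. Suppose that (6.2) holds for $k$. Lemma 6.1 gives $\theta$, within $2^{-k}$ of the identity on $\mathcal A_{I_k}$, for which $\Phi_k\circ\theta$ is as close to $\Phi_{k+1}$ as we like. Setting $\beta_{k+2}=\beta_k\theta$, we obtain (6.2) for $k+1$.

For $a\in\mathcal A_{[-k,k]}$, the choice of $I_k$ gives
$$\|\beta_{k+2}(a)-\beta_k(a)\|\le2^{-k}\|a\|,\qquad\|\beta_{k+2}^{-1}(a)-\beta_k^{-1}(a)\|\le2^{-k}\|a\|.$$
So the odd and even subsequences converge pointwise in norm, and so do their inverses. The limits $\beta_{\rm odd}$ and $\beta_{\rm even}$ are automorphisms commuting with the flow. By (6.2), $\Phi\circ\beta_{\rm odd}=\Psi\circ\beta_{\rm even}$. Take $\theta=\beta_{\rm even}\beta_{\rm odd}^{-1}$. ∎

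*proof of Theorem A and its corollaries.* The states $\bar\omega_\pm$ of any interaction are split, by Proposition 1.4. Theorem A is therefore the case $n=2$ of Theorem B for nontrivial interactions, and the case $n=1$ for trivial ones.

The isomorphisms $\theta_\pm$ of Corollary 1 come from the case $n=1$. For a trivial interaction take $S=\mathrm{id}$. Otherwise apply Theorem B to the pairs $(\bar\omega_-,\bar\omega_+)$ and $(\bar\omega_+,\bar\omega_-)$, and use (0.1).

Spatiality entered the proof of Theorem B only through Corollary 2.4, which also covers every system $\mathcal A\boxtimes\mathcal F$. The tensor product in Corollary 2 has the distinct states $\bar\omega_\pm\otimes\omega_0$, so that corollary follows as well. ∎

*Remarks.* The passage to a limit cannot be avoided. Consider one of Arveson's interactions in which the support $p$ of $\omega_-$ has finite rank at least $2$. Suppose that an isomorphism of finite range carried $\bar\omega_-$ to $\omega_0$. Then $M_{-t}$ and $M_0'$ would be uncorrelated in $\bar\omega_-$ for large $t$, so the compression of $\alpha^-_t$ to $pMp$ would be a map of rank one. But a continuous semigroup on a finite-dimensional space consists of invertible maps.

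Two questions are not settled here. The first is whether the free factor in Corollary 2 can be omitted for product systems of type III. The second is whether the isomorphism of Theorem A can be chosen to be implemented by a unitary between the original Hilbert spaces.
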